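\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The One-Sided Global Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each depositor of a bank observes its fundamentals with noise and decides whether to withdraw. A larger run makes staying less attractive, but only until the bank fails, so strategic complementarities are one-sided. Goldstein and Pauzner proved that the equilibrium is unique when the noise is uniform. For other noise, Morris and Shin proved uniqueness among threshold strategies and left open whether non-monotone equilibria exist. We settle this question. With one-sided complementarities and a flat prior, the equilibrium is unique whenever the distribution function of the noise is log-concave, and in particular for normal noise. For any other distribution there are payoffs with no threshold equilibrium. Under the weaker single-crossing assumption of Morris and Shin uniqueness fails, even in the limit of vanishing noise.
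\end{abstract}

\section{Introduction}

Banks, money market funds and governments finance long-term assets with claims that can be withdrawn at short notice. A creditor who expects others to withdraw may want to do the same, and so with complete information both a run and its absence are equilibria \cite{DD}. Such a model cannot say how a contract or a regulation changes the probability of a run. The usual remedy is a \emph{global game} \cite{CvD,MS98}, in which every creditor observes the fundamentals with private noise. If the gain from staying always rises with the number of creditors who stay, this selects a single equilibrium.

Runs do not have this property. Once a bank has failed, every additional withdrawal dilutes the others, and the incentive to join the run falls. Goldstein and Pauzner \cite{GP} call the remaining structure \emph{one-sided strategic complementarities}. They prove uniqueness when both the state and the noise are uniformly distributed. Morris and Shin \cite[Section 2.2.3]{MS03} allow any noise with monotone likelihood ratios, and any gain that crosses zero once. They find exactly one equilibrium in threshold strategies, and point out that their argument does not exclude non-monotone equilibria. This leaves two questions:
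\begin{itemize}
\item Is the equilibrium of a run game unique when the noise is not uniform, for instance when it is normal?
\item Do single crossing and monotone likelihood ratios suffice for uniqueness?
\end{itemize}
We show that the answers are yes and no, respectively.

Our starting point is an idea from the crowdfunding game of Arieli, Koren and Smorodinsky \cite{AKS}. A pledge in that game is collected only if total support reaches a threshold, a feature they call \emph{social insurance}. Its value is therefore a sum over an upper tail. They obtain uniqueness of the symmetric non-trivial equilibrium without complementarities, by comparing this tail with its pivotal term through a monotone likelihood ratio. A run game has no such threshold in its rules. We introduce a fictitious pledge at every possible threshold, and write the gain of the marginal depositor as an integral of `tail minus pivotal' comparisons against a monotone likelihood ratio.

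\subsection{Main findings}

Our first result is that with one-sided complementarities, a flat prior and a log-concave noise distribution function, there is exactly one equilibrium (Theorem \ref{thm:main}). The noise need not be small, and strategies may be non-monotone, mixed and asymmetric. We prove a parallel result for private values (Theorem \ref{thm:private}), and one for symmetric equilibria of finite populations (Theorem \ref{thm:finite}).

We then show that none of the three hypotheses can be dropped:
\begin{itemize}
\item \emph{The noise.} If its distribution function is not log-concave, some game with one-sided complementarities has no threshold equilibrium (Theorem \ref{thm:noise}).
\item \emph{The payoffs.} There is a single-crossing game with log-concave noise of scale $\sigma$ that has at least $\lfloor 1/(400\sigma)\rfloor$ equilibria. Some of them alternate between the two actions over a range of signals that does not shrink with $\sigma$ (Theorem \ref{thm:cross}).
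\item \emph{The prior.} With a normal prior, a game with one-sided complementarities can have a non-monotone equilibrium for all sufficiently small uniform noise (Theorem \ref{thm:prior}).
\end{itemize}

\subsection{Related Literature}

The literature on uniqueness in global games has two strands. The first assumes strategic complementarities and relies on iterated dominance. It begins with Carlsson and van Damme \cite{CvD} and Morris and Shin \cite{MS98}, and Frankel, Morris and Pauzner \cite{FMP} treat many players and actions. Golden \cite{Golden} is a recent study of the payoff structures that give limit uniqueness.

The second strand weakens complementarity. The closest papers to ours are \cite{GP} and \cite{MS03}. To the best of our knowledge, they remain the strongest results on, respectively, all equilibria and threshold equilibria of run games. Athey \cite{Athey} shows that single crossing yields the existence of monotone equilibria. Hoffmann and Sabarwal \cite{HS} obtain selection in games that combine complements and substitutes, under a $p$-dominance condition. Non-monotone equilibria arise from congestion in Karp, Lee and Mason \cite{KLM}, and in the safe asset model of He, Krishnamurthy and Milbradt \cite{HKM}. The equilibria of Theorem \ref{thm:cross} resemble the oscillating equilibria of the latter paper. In our game, however, congestion never reverses a best reply.

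Besides the comparison of \cite{AKS}, we use an identity that comes from translation invariance (Lemma \ref{lem:balance}). It is related to the potential argument of \cite{FMP}, and to the standard device of multiplying a wave equation by the derivative of its solution (see, e.g., \cite{BFRW}).

Section \ref{sec:model} defines the game and states the uniqueness results. Section \ref{sec:limits} examines their hypotheses, and Section \ref{sec:finite} treats finite populations. Sections \ref{sec:disc} and \ref{sec:conc} discuss the scope of the results. All proofs are completed in Appendix \ref{sec:proofs}.

\section{The Run Game}\label{sec:model}

There is a unit mass of agents. A state $\theta\in\R$ is drawn from the flat (improper uniform) prior. Agent $i$ observes $x_i=\theta+\varepsilon_i$, where the errors are independent of each other and of $\theta$. They have distribution function $F$ and a density $f$, which is assumed throughout to be of bounded variation. Each agent either \emph{stays} or \emph{withdraws}. If a fraction $l$ stays, her gain from staying rather than withdrawing is $v(l,\theta)$.

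We call $v$ \emph{admissible} if it is bounded and Borel, and satisfies:
\begin{itemize}
\item[(A1)] $v(l,\cdot)$ is nondecreasing for all $l$, and strictly increasing for all $l$ in some interval $(u_0,1)$.
\item[(A2)] For some $K,\eta>0$, $v\le-\eta$ when $\theta\le-K$ and $v\ge\eta$ when $\theta\ge K$.
\item[(A3)] Each $v(\cdot,\theta)$ is continuous at $l=1$, and there is a finite set of states outside which every $v(l,\cdot)$ is continuous.
\end{itemize}

A \emph{profile} is a measurable function $s:\R\to[0,1]$, where $s(x)$ is the fraction of agents who stay upon observing $x$. This covers mixed and asymmetric play. Profiles that agree almost everywhere are identified. The fraction who stay in state $\theta$, and the expected gain of an agent with signal $x$, are
\begin{equation}\label{eq:def}
l(\theta)=\int s(x)f(x-\theta)\,dx,\qquad
\Delta(x)=\int v(l(\theta),\theta)f(x-\theta)\,d\theta .
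\end{equation}
A profile is an \emph{equilibrium} if $s=1$ a.e.\ on $\{\Delta>0\}$ and $s=0$ a.e.\ on $\{\Delta<0\}$. The \emph{threshold profile at $a$} is the indicator of $(a,\infty)$.

\begin{definition}
The gain $v$ has \emph{one-sided complementarities} if $v(l,\theta)\ge0$ and $l'>l$ imply $v(l',\theta)\ge v(l,\theta)$. It satisfies the \emph{insurance condition} if for every $l\in[0,1)$ and every $\theta$ at least one of the following holds:
\begin{align}
(1-l)\,v(l,\theta)&\le\int_l^1v(u,\theta)\,du,\label{eq:a}\\
(1-l)\,v(l,\theta)&<-\int_0^l v(u,\theta)\,du.\label{eq:b}
\end{align}
\end{definition}

One-sided complementarities imply the insurance condition. If $v(l,\theta)\ge0$ then \eqref{eq:a} holds. If $v(l,\theta)<0$ then $v(u,\theta)<0$ for all $u\le l$, and \eqref{eq:b} holds.

\begin{theorem}\label{thm:main}
Let $F$ be log-concave. Let $v$ be admissible and have one-sided complementarities or, more generally, satisfy the insurance condition. Then the game has exactly one equilibrium. It is the threshold profile at the unique zero $x^*$ of
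\[
\Phi(a)=\int v\big(1-F(z),\,a-z\big)f(z)\,dz .
\]
\end{theorem}

Every log-concave density has bounded variation and a log-concave distribution function \cite{BB}. The theorem thus covers normal, logistic, Laplace, exponential and uniform noise. If the noise is scaled down to zero then, by dominated convergence, $x^*$ tends to the familiar \emph{Laplacian} threshold, at which $\int_0^1v(u,\theta)\,du$ changes sign.

\begin{example}
Consider the bank of \cite{GP}. A share $\lambda\in(0,1)$ of depositors must withdraw, so the total share withdrawing is $\nu=\lambda+(1-\lambda)(1-l)$. The bank promises $c\in(1,1/\lambda)$ on demand. Its asset returns $R$ with probability $p(\theta)$, where $p$ is continuous, strictly increasing and vanishes at $-\infty$. Utility $U$ is continuous and strictly increasing, with $U(0)=0$. Then
\[
v(l,\theta)=\begin{cases}
p(\theta)\,U\!\big(\frac{1-\nu c}{1-\nu}R\big)-U(c)&\text{if }\nu c\le1,\\[2pt]
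-U(c)/(\nu c)&\text{if }\nu c>1.
\end{cases}
\]
We use a simple version of their upper dominance region. Above some $\bar\theta$ with $p(\bar\theta)U(R)>U(c)$, withdrawals do no harm and $v=p(\theta)U(R)-U(c)$. This gain is admissible. It is decreasing in $l$ where the bank fails, but it is negative there, and elsewhere it is nondecreasing in $l$. By Theorem \ref{thm:main}, the equilibrium is unique for normal noise of any variance.
\end{example}

\subsection{The role of social insurance}

Suppose that $l$ is uniform on $[0,1]$, and that an agent can pledge to stay on condition that at least a fraction $B$ stays. The pledge is worth $\int_B^1v(u,\theta)\,du$. Inequality \eqref{eq:a} at $l=B$ says that she does at least as well given that the threshold is met as given that it is met exactly. The insurance condition requires this except where staying is so unattractive that \eqref{eq:b} holds. The proof carries this comparison from uniform beliefs to an arbitrary equilibrium.

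\medskip\noindent
{\bf Proof Outline of Theorem \ref{thm:main}:}
Fix an equilibrium and let $y=1-l$. The analogues of the value of the pledge, and of its excess over the pivotal term, are
\begin{equation}\label{eq:TD}
T(\theta)=\int_\theta^\infty v(l(t),t)\,l'(t)\,dt,\qquad
D(\theta)=T(\theta)-y(\theta)\,v(l(\theta),\theta).
\end{equation}
The weights $l'$ may be negative. However, every downward crossing of a level is followed by an upward crossing at a better state, so oscillations can only raise $T$. The equilibrium conditions also give $T(-\infty)=0$. These two facts and the insurance condition imply that $D>0$ wherever $y>0$.

Let $a$ be the lowest signal at which staying is optimal. Let $r(\theta)=F(a-\theta)/y(\theta)$ be the share of withdrawals that come from signals below $a$. Log-concavity makes $r$ nonincreasing. For noise with full support, integration by parts gives
\[
0=\Delta(a)=\int D(\theta)\,r'(\theta)\,d\theta .
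\]
Hence $r$ is constant. It equals one at $-\infty$, so nobody withdraws above $a$. The full proof is in Appendix \ref{app:main}.

\subsection{Private values}

The benchmark model of \cite{MS03} has \emph{private values}: the gain of an agent with signal $x$ is $v(l,x)$. Thus \eqref{eq:def} becomes $\Delta(x)=\int v(l(\theta),x)f(x-\theta)\,d\theta$.

\begin{theorem}\label{thm:private}
Let $f$ be log-concave, and let $v$ satisfy (A2) and the insurance condition. Suppose that each $v(\cdot,x)$ is bounded, Borel and continuous at $1$. Suppose also that every compact interval has constants $0<\kappa\le L$ such that, for all $l$ and all $x<x'$ in the interval,
\[
\kappa(x'-x)\le v(l,x')-v(l,x)\le L(x'-x).
\]
Then the game with private values has exactly one equilibrium. It is the threshold profile at the unique $\theta^*$ with $\int_0^1v(u,\theta^*)\,du=0$.
\end{theorem}

The proof is in Appendix \ref{app:private}.

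\section{The Limits of Uniqueness}\label{sec:limits}

We now relax the assumptions on the noise, on the payoffs and on the prior, one at a time.

\subsection{General Noise}

\begin{theorem}\label{thm:noise}
If $F$ is not log-concave, there is an admissible gain with one-sided complementarities for which no threshold profile is an equilibrium.
\end{theorem}

Log-concavity of $F$ is therefore necessary and sufficient for the conclusion of Theorem \ref{thm:main} to hold for all such gains. It fails, for example, for Student's $t$ noise. Without it, an agent well below the threshold may assign better odds than the marginal agent to a small run against an intermediate one. If the loss from staying is concentrated on intermediate runs, she stays. The proof is in Appendix \ref{app:noise}.

\subsection{Single-Crossing Payoffs}

The gain is \emph{single crossing} if for each $\theta$ there is $l^*\in\R$ with $v(l,\theta)<0$ for $l<l^*$ and $v(l,\theta)>0$ for $l>l^*$. Consider the noise $\sigma(Y+\rho Z)$, where $Y$ is uniform on $[-\frac12,\frac12]$ and $Z$ is an independent standard normal. For $\rho=0$ it is uniform. For $\rho>0$ its density is positive, analytic and log-concave, hence strictly log-concave, so likelihood ratios are strictly monotone.

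\begin{theorem}\label{thm:cross}
There is a continuous admissible gain $v$, strictly increasing in $\theta$ and everywhere of the same sign as $\theta+2l-1$, with the following property. Let $m\ge1$ be an integer and $0<\sigma\le\frac1{400m}$. For $\rho=0$ and for all sufficiently small $\rho>0$, the game has a pure equilibrium with exactly $2m+1$ switch points. Consecutive switch points are between $\frac{15}{16}\sigma$ and $\sigma$ apart. This holds for both common and private values.
\end{theorem}

Under complete information this game has the same best replies as the linear coordination game with gain $\theta+2l-1$. Now take $m=\lfloor1/(400\sigma)\rfloor$. However small $\sigma$ is, the two actions alternate over an interval of signals longer than $1/500$, and each is taken on at least $15/31$ of it. These equilibria do not converge to any threshold profile.

\medskip\noindent
{\bf Proof Outline of Theorem \ref{thm:cross}:}
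We make the gain decrease in $l$ near both $l=0$ and $l=1$. With uniform noise, an agent at the edge of an interval slightly shorter than $\sigma$ knows that its action is never unanimous. This makes that action slightly more attractive to her. We choose the lengths of the intervals so that these bonuses offset the change in fundamentals from one switch point to the next. The full proof is in Appendix \ref{app:osc}.

\subsection{General Priors}

With a proper prior, $\Delta(x)$ is replaced by the posterior expectation of $v(l(\theta),\theta)$. One might expect the prior not to matter once the noise is small.

\begin{theorem}\label{thm:prior}
There are an admissible gain with one-sided complementarities and a normal prior with the following property. For all sufficiently small $\sigma$, the game with noise uniform on $[-\frac\sigma2,\frac\sigma2]$ has both a threshold equilibrium and a pure equilibrium with three switch points.
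\end{theorem}

In the second equilibrium, agents also withdraw on a short interval of signals above the threshold. Under a flat prior the agent at its upper end would be more eager to stay than the agent at its lower end, so they could not both be indifferent. A decreasing prior density can cancel the difference, since both effects are of order $\sigma$. The proof is in Appendix \ref{app:osc}.

\section{Runs in small populations}\label{sec:finite}

Return to the flat prior, and let there be $n\ge2$ agents. Let $\pi_k(\theta)$ be the gain from staying when $k\in\{0,\dots,n-1\}$ others stay. Assume that each $\pi_k$ is bounded, nondecreasing, continuous outside a finite set and satisfies (A2), and that $\pi_{n-1}$ is strictly increasing.

\begin{theorem}\label{thm:finite}
Let $F$ be log-concave, and suppose that $\pi_j(\theta)\ge0$ and $k>j$ imply $\pi_k(\theta)\ge\pi_j(\theta)$. Then the $n$-agent game has exactly one symmetric equilibrium, and it is in threshold strategies.
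\end{theorem}

Given the state, the number of others who stay is binomial. In Appendix \ref{app:finite} we verify the insurance condition for the resulting average gain. As in \cite{AKS}, we use the fact that the derivative of a binomial tail is a multiple of the pivotal probability.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} lets one combine run payoffs with normal noise without restricting agents to threshold strategies. Theorem \ref{thm:cross} shows that checking single crossing does not justify that restriction. Indeed, no condition on the sign of $v$ that admits the linear coordination game can do so.

With bounded noise the prior need not be improper. Suppose that $|\varepsilon_i|\le\bar\varepsilon$ and that $\theta$ is uniform on an interval containing $[-K-2\bar\varepsilon,K+2\bar\varepsilon]$. Then every agent either has a dominant action or has the same posterior as under the flat prior. Theorem \ref{thm:main} therefore also covers the information structure of \cite{GP}.

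Our results concern equilibria, and we do not claim dominance solvability. The extra interval in Theorem \ref{thm:prior} shrinks with $\sigma$. That theorem therefore refutes exact uniqueness for small noise, but not selection in the limit.

\section{Concluding remarks}\label{sec:conc}

We asked whether run games have non-monotone equilibria when the noise is not uniform. Under a flat prior and log-concave noise, one-sided complementarities exclude them and single crossing does not. The proof of the positive result replaces monotone best replies by a comparison between a conditional pledge and its pivotal term.

\subsection{Future directions of research}

\begin{itemize}
\item With one-sided complementarities, log-concave noise and a general smooth prior, do all equilibria converge in measure to the Laplacian threshold profile as the noise vanishes?
\item Can the finite game of Section \ref{sec:finite} have asymmetric equilibria?
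\end{itemize}

\appendix
\section{Missing Proofs}\label{sec:proofs}

We begin with notation and two formulas.
\begin{itemize}
\item A profile is \emph{regular} if it is $0$ for all low enough signals and $1$ for all high enough signals.
\item Given a profile, $y=1-l$ and $W(\theta)=v(l(\theta),\theta)$. For a regular profile, $T$ and $D$ are defined by \eqref{eq:TD}.
\item A regular profile is \emph{balanced} if $T(-\infty)=0$.
\item $V$ is the total variation of $f$.
\end{itemize}

For bounded Borel functions $\chi$ and $w$, let
\[
\hat\chi(\theta)=\int\chi(x)f(x-\theta)\,dx,\qquad \check w(x)=\int w(\theta)f(x-\theta)\,d\theta .
\]
These are Lipschitz, with constants $V\sup|\chi|$ and $V\sup|w|$. Their derivatives are, almost everywhere, $-\int\chi(\theta+z)\,df(z)$ and $\int w(x-z)\,df(z)$. If $\chi$ has bounded support then $\hat\chi'$ is integrable, and Fubini's theorem gives
\begin{equation}\label{eq:dual}
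\int w\,\hat\chi'\,d\theta=-\int\chi\,\check w'\,dx .
\end{equation}
In particular $l=\hat s$ and $\Delta=\check W$ are Lipschitz. A regular profile differs from a threshold profile on a bounded set. So for a regular profile $l'$ is integrable, $l(-\infty)=0$ and $l(\infty)=1$.

Next let $s$ be regular, let $z$ be a Lipschitz function, and let $r=z/y$ on a compact interval $[\alpha,\beta]$ where $y>0$. Since $z'=-rl'+yr'$ and $T'=-Wl'$, we have $-Wz'=Dr'-(rT)'$. Therefore
\begin{equation}\label{eq:parts}
-\int_\alpha^\beta Wz'\,d\theta=\int_\alpha^\beta D\,r'\,d\theta+r(\alpha)T(\alpha)-r(\beta)T(\beta).
\end{equation}
Both formulas require only that the gain be bounded and Borel.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Unless stated otherwise, $v$ and $F$ satisfy the hypotheses of the theorem.

\begin{lemma}\label{lem:balance}
Every equilibrium is regular and balanced.
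\end{lemma}

\begin{proof}
By (A2) and boundedness there is $c$ such that $\Delta<0$ on $(-\infty,-c]$ and $\Delta>0$ on $[c,\infty)$. So $s$ is regular, and $s=\mathbf 1_{(c,\infty)}+\chi$ with $\chi=s\mathbf 1_{[-c,c]}$. Then $l'(\theta)=f(c-\theta)+\hat\chi'(\theta)$, and by \eqref{eq:dual},
\[
T(-\infty)=\Delta(c)-\int_{-c}^c s\,\Delta'\,dx .
\]
A Lipschitz function has derivative zero a.e.\ on its zero set. The equilibrium conditions therefore give $s\Delta'=(\max\{\Delta,0\})'$ a.e., and the integral equals $\Delta(c)$.
\end{proof}

The next lemma compares $T$ with the value of a pledge under uniform beliefs.

\begin{lemma}\label{lem:cross}
For a regular profile and any $\theta$,
\begin{equation}\label{eq:up}
T(\theta)\ge\int_{l(\theta)}^1v(u,\theta)\,du,
\end{equation}
with strict inequality unless $l\equiv1$ on $[\theta,\infty)$. If the profile is balanced, then also
\begin{equation}\label{eq:down}
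T(\theta)\ge-\int_0^{l(\theta)}v(u,\theta)\,du,
\end{equation}
and $D(\theta)>0$ whenever $y(\theta)>0$.
\end{lemma}

\begin{proof}
We use the area formula \cite[Section 3.3]{EG} for the Lipschitz function $l$, whose derivative is integrable. It implies that for a.e.\ $u\in(0,1)$ the set $l^{-1}(u)$ is finite, and $l$ has a nonzero derivative at each of its points. Moreover, for every interval $I$,
\[
\int_I W l'\,dt=\int_0^1\ \sum_{t\in I:\ l(t)=u}v(u,t)\,\operatorname{sign}l'(t)\ du .
\]
Fix such a level $u\ne l(\theta)$. Its crossings alternate in direction, and the first and last are upward.

Take $I=(\theta,\infty)$. Let $t_1<\dots<t_k$ be the crossings in $I$, and let $v_j=v(u,t_j)$. By (A1), $v(u,\theta)\le v_1\le\dots\le v_k$. If $u>l(\theta)$, then $k$ is odd and the sum is
\[
v_1+(v_3-v_2)+\dots+(v_k-v_{k-1})\ge v(u,\theta).
\]
If $u<l(\theta)$, then $k$ is even and the sum is $(v_2-v_1)+\dots+(v_k-v_{k-1})\ge0$. Integrating over $u$ gives \eqref{eq:up}. Both inequalities are strict when $u>u_0$ and $k\ge1$. Unless $l\equiv1$ on $[\theta,\infty)$, this is so for a.e.\ $u$ close to $1$.

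Now take $I=(-\infty,\theta)$, so that $v_1\le\dots\le v_k\le v(u,\theta)$. If $u<l(\theta)$, the sum is $(v_1-v_2)+\dots+(v_{k-2}-v_{k-1})+v_k\le v(u,\theta)$. If $u>l(\theta)$, it is $(v_1-v_2)+\dots+(v_{k-1}-v_k)\le0$. For a balanced profile $\int_IWl'=-T(\theta)$, and \eqref{eq:down} follows.

Finally let $l(\theta)<1$. If \eqref{eq:a} holds at $(l(\theta),\theta)$, the strict form of \eqref{eq:up} gives $D(\theta)>0$. Otherwise \eqref{eq:b} holds, and \eqref{eq:down} gives $D(\theta)>0$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $q(\theta)=F(a-\theta)$. On the interval $\{q>0\}$:
\begin{itemize}
\item[(i)] $F(x-\theta)/q(\theta)$ is nondecreasing in $\theta$ for every $x\ge a$;
\item[(ii)] if $s=0$ below $a$, then $y\ge q$ and $q/y$ is nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the concavity of $\log F$. Let $\lambda$ be the right derivative of $\log F$ on $\{F>0\}$. It is nonnegative and nonincreasing, and $f=\lambda F$ a.e.\ on that set. Hence
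\[
\frac{y(\theta)}{q(\theta)}=1+\int_a^\infty(1-s(x))\,\lambda(x-\theta)\,\frac{F(x-\theta)}{q(\theta)}\,dx .
\]
The integrand is a product of nonnegative nondecreasing functions of $\theta$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $s$ be a balanced profile that vanishes below $a$. Then $\Delta(a)\le0$, with equality only if $s$ is the threshold profile at $a$.
\end{proposition}

\begin{proof}
Let $q(\theta)=F(a-\theta)$, and write $\{q>0\}=(-\infty,\theta_+)$ with $\theta_+\le\infty$. On this interval $r=q/y$ is locally Lipschitz and nonincreasing, and $r(-\infty)=1$. By Lemma \ref{lem:cross}, $D>0$ there. Apply \eqref{eq:parts} with $z=q$, and let $\alpha\to-\infty$ and $\beta\uparrow\theta_+$. Since $-q'(\theta)=f(a-\theta)$ and $T(-\infty)=0$,
\begin{equation}\label{eq:key}
\Delta(a)=\int_{-\infty}^{\theta_+}D\,r'\,d\theta-\lim_{\beta\uparrow\theta_+}r(\beta)T(\beta).
\end{equation}
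The integral is nonpositive. The limit is nonnegative in each of the three possible cases. If $\theta_+=\infty$ then $T(\beta)\to0$. If $\theta_+<\infty$ and $y(\theta_+)>0$ then $r(\beta)\to0$. If $\theta_+<\infty$ and $y(\theta_+)=0$ then $T(\theta_+)\ge0$ by \eqref{eq:up}. Thus $\Delta(a)\le0$.

Suppose that $\Delta(a)=0$, so that both terms of \eqref{eq:key} vanish. Since $D>0$, we get $r\equiv1$, that is, $y=q$ on $(-\infty,\theta_+)$. If $\theta_+<\infty$, it follows that $l(\theta_+)=1$ and $T(\theta_+)=0$. Then \eqref{eq:up} is an equality at $\theta_+$, and so $y=0=q$ on $[\theta_+,\infty)$. In all cases $y=q$ on $\R$. Hence $\int_a^\infty(1-s)\,dx=\int(y-q)\,d\theta=0$.
\end{proof}

For existence we also need to control the signals above a threshold. We state the lemma in a form that will serve for private values too.

\begin{lemma}\label{lem:above}
Let $F$ be log-concave, and let $v$ be any bounded Borel gain that is nondecreasing in $\theta$ and continuous at $l=1$. Suppose that the threshold profile at $a$ is balanced and has $D\ge0$ wherever $y>0$. Then $\Delta(x)\ge0$ for all $x>a$.
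\end{lemma}

\begin{proof}
Here $y(\theta)=F(a-\theta)$. Write $\{y>0\}=(-\infty,\theta_+)$ and let $z(\theta)=F(x-\theta)$. By Lemma \ref{lem:ratio}(i), $z/y$ is nondecreasing, and it tends to $1$ at $-\infty$. So for $\beta<\theta_+$, \eqref{eq:parts} gives
\[
\int_{-\infty}^\beta W(\theta)f(x-\theta)\,d\theta\ge-z(\beta)\,\frac{T(\beta)}{y(\beta)} .
\]
As $l'\ge0$, the ratio $T(\beta)/y(\beta)$ is an average of $W$ over $(\beta,\theta_+)$. If $\theta_+=\infty$, the right side tends to $0$ and we are done. Otherwise the ratio is at most $\sup_{u\ge l(\beta)}v(u,\theta_+)$, which tends to $v(1,\theta_+)$. The states below $\theta_+$ then contribute at least $-z(\theta_+)v(1,\theta_+)$ to $\Delta(x)$. The states above $\theta_+$ have $l=1$ and contribute at least $z(\theta_+)v(1,\theta_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variable $1-F(\varepsilon_i)$ is uniform on $(0,1)$, so $\Phi$ is strictly increasing by (A1). It is continuous by (A3) and dominated convergence, and it takes both signs by (A2). It thus has a unique zero $x^*$. For the threshold profile at $a$ we have $l'(\theta)=f(a-\theta)$, and so $T(-\infty)=\Delta(a)=\Phi(a)$.

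The threshold profile at $x^*$ is therefore balanced. It has $\Delta(x)\le0$ for $x<x^*$ by Proposition \ref{prop:key}, and $\Delta(x)\ge0$ for $x>x^*$ by Lemmas \ref{lem:cross} and \ref{lem:above}. So it is an equilibrium.

Let $s$ be any equilibrium, and let $a=\min\{x:\Delta(x)\ge0\}$. Then $\Delta(a)=0$ and $s$ vanishes below $a$. By Lemma \ref{lem:balance} and Proposition \ref{prop:key}, $s$ is the threshold profile at $a$. Hence $\Phi(a)=0$ and $a=x^*$.
\end{proof}

\subsection{Proof for private values}\label{app:private}

\begin{proof}[Proof of Theorem \ref{thm:private}]
The function $\Lambda(x)=\int_0^1v(u,x)\,du$ is continuous, strictly increasing and takes both signs, so $\theta^*$ is well defined. Given a regular profile and $c\in\R$, let $W_c,T_c,D_c,\Delta_c$ be the objects associated with the state-independent gain $v(\cdot,c)$. Then $\Delta(x)=\Delta_x(x)$ is locally Lipschitz, and $\Delta_c(x)$ is strictly increasing in $c$. By a change of variables,
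\[
T_c(\theta)=\int_{l(\theta)}^1v(u,c)\,du,\qquad\text{so}\qquad |T_c|\le Cy
\]
for some constant $C=C(c)$. If $c\ge\theta^*$ then $\Lambda(c)\ge0$, so \eqref{eq:b} implies \eqref{eq:a}. Therefore $D_c\ge0$ for all $c\ge\theta^*$.

\emph{Step 1: signals below $\theta^*$, and existence.} Let $s$ be regular and vanish below $a$. As $T_{\theta^*}(-\infty)=0$, formula \eqref{eq:key} holds for the gain $v(\cdot,\theta^*)$. The limit in it is zero because $|rT_{\theta^*}|\le Cq$. Thus $\Delta_{\theta^*}(a)\le0$, and so $\Delta(a)<0$ if $a<\theta^*$. For the threshold profile at $\theta^*$, Lemma \ref{lem:above} also gives $\Delta(x)>\Delta_{\theta^*}(x)\ge0$ for $x>\theta^*$. This profile is thus an equilibrium.

Now let $s$ be any equilibrium. It is regular by (A2). Let
\[
a=\min\{x:\Delta(x)\ge0\},\qquad b=\operatorname{ess\,sup}\{x:s(x)<1\}.
\]
Then $\theta^*\le a\le b$, and $\Delta(a)=\Delta(b)=0$ by continuity. If $a=b$, then $s$ is a threshold profile and $0=\Delta(a)=\Lambda(a)$, as required. Assume that $a<b$.

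\emph{Step 2: for every $c\in[a,b)$,}
\begin{equation}\label{eq:cut}
\int_c^b(1-s)\,\Delta_c'\,dx\ge0 .
\end{equation}
Let $z(\theta)=\int_c^b(1-s(x))f(x-\theta)\,dx$, so that $y-z$ is the mass of withdrawals from signals below $c$. For $x<x'$ and $\theta<\theta'$, log-concavity gives
\[
f(x-\theta)f(x'-\theta')\ge f(x-\theta')f(x'-\theta).
\]
Integrate this against $(1-s(x))(1-s(x'))$ over $x<c<x'$. The result says that $r=z/y$ is nondecreasing on $\{y>0\}$. Apply \eqref{eq:parts} on each component of the open set $\{z>0\}$. The boundary terms vanish because $|rT_c|\le Cz$. Since $z'$ is integrable and is zero a.e.\ on $\{z=0\}$, summing gives $-\int W_cz'\ge0$. By \eqref{eq:dual}, this is \eqref{eq:cut}.

\emph{Step 3: a contradiction.} Suppose first that $\Delta<0$ on a left neighborhood of $b$. Let $c\ge a$ be the last zero of $\Delta$ before $b$. Then $s=0$ on $(c,b)$, and the integral in \eqref{eq:cut} is
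\[
\Delta_c(b)-\Delta_c(c)<\Delta(b)-\Delta(c)=0 .
\]
Otherwise, let $\kappa,L$ be the constants for $[a,b]$, and choose $c\in[a,b)$ with $\Delta(c)\ge0$ and $LV(b-c)\le\kappa/2$. In equilibrium $(1-s)\Delta'=(\min\{\Delta,0\})'$ a.e., so $\int_c^b(1-s)\Delta'=0$. For $c\le x<x'\le b$, the increment of $\Delta-\Delta_c$ from $x$ to $x'$ is
\[
\big[\Delta_{x'}(x')-\Delta_x(x')\big]+\big[(\Delta_x-\Delta_c)(x')-(\Delta_x-\Delta_c)(x)\big].
\]
The first bracket is at least $\kappa(x'-x)$. The second is at least $-LV(b-c)(x'-x)$, because $|W_x-W_c|\le L(b-c)$. So $\Delta_c'\le\Delta'-\kappa/2$ a.e.\ on $(c,b)$. By the definition of $b$ we have $\int_c^b(1-s)>0$, and again \eqref{eq:cut} fails.
\end{proof}

\subsection{Proof for general noise}\label{app:noise}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
A continuous midpoint concave function is concave. So there are $z_0\in\R$ and $d>0$ such that the numbers $F_j=F(z_0+jd)$ satisfy $F_0F_2>F_1^2$. This forces $0<F_0\le F_1<F_2$. Writing $y=1-l$, let
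\[
g(l)=\frac{\mathbf 1\{y\le F_1\}}{F_1}-\frac{\mathbf 1\{F_1<y<F_2\}}{F_2-F_1}+\kappa\big(\mathbf 1\{y\le F_1\}-F_1\big).
\]
Then $\int_0^1g=0$. Under the threshold profile at any $a$, an agent with signal $a-d$ and error $\varepsilon$ faces $y=F(\varepsilon+d)$. Hence $\Pr(y\le F_1)\ge F_0$ and $\Pr(y<F_2)\le F_1$. Her expectation of $g$ is at least
\[
c:=\frac{F_0}{F_1}-\frac{F_1-F_0}{F_2-F_1}-\kappa=\frac{F_0F_2-F_1^2}{F_1(F_2-F_1)}-\kappa .
\]
Fix $\kappa>0$ with $c>0$, and then $0<\delta<\min\{c,\kappa F_1\}$. Let $M=\max|g|$ and
\[
v_N(l,\theta)=\delta\tanh\theta+\begin{cases}g(l)&\text{if }|\theta|\le N,\\ M\operatorname{sign}\theta&\text{if }|\theta|>N.\end{cases}
\]
This gain is admissible. For $|\theta|\le N$ it is negative when $y>F_1$ and constant in $l$ when $y\le F_1$. For $|\theta|>N$ it does not depend on $l$. So it has one-sided complementarities.

By continuity of $\Delta$, a threshold equilibrium must lie at the unique zero $a_N$ of the corresponding function $\Phi_N$. As $N\to\infty$, the increasing functions $\Phi_N$ converge pointwise to $\delta\,\E\tanh(a-\varepsilon)$, which takes both signs. So the sequence $a_N$ is bounded. Under the threshold profile at $a_N$,
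\[
\Delta(a_N-d)\ge c-\delta-2M\Pr(|a_N-d-\varepsilon|>N),
\]
which is positive for large $N$. Then $\Delta>0$ on an interval of signals below $a_N$, and the profile is not an equilibrium.
\end{proof}

\subsection{Proofs for single-crossing payoffs and general priors}\label{app:osc}

Let $h_1(l)=-4\min\{l,\frac18-l\}$ on $[0,\frac18]$, let $h_1=0$ on $[\frac18,\frac78]$, and let $h_1(l)=-h_1(1-l)$ on $[\frac78,1]$. Let $h_0=\min\{h_1,0\}$. Let $\omega(\theta)$ be $1$ for $|\theta|\le\frac14$, $0$ for $|\theta|\ge\frac34$, and linear in between. Let $\tau$ be bounded, odd, continuous and strictly increasing, with $\tau(\theta)=\theta$ on $[-2,2]$. For $h\in\{h_0,h_1\}$ define
\[
v(l,\theta)=\tau(\theta)+2l-1+\omega(\theta)h(l),\qquad g(l)=2l-1+h(l).
\]
These gains have the following properties.
\begin{itemize}
\item Since $|\omega'h|\le\frac12$, $v$ is strictly increasing in $\theta$. It is uniformly continuous and admissible.
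\item The term $\omega h$ is nonzero only if $|\theta|<\frac34<|2l-1|$, and then it has the sign of $\theta+2l-1$. So $v$ has the sign of $\theta+2l-1$.
\item For $h=h_0$ this term vanishes wherever $\theta+2l-1\ge0$, so $v$ has one-sided complementarities.
\item For $|\theta|\le\frac14$ we have $v=\theta+g(l)$. Also $g(l)=-1-2l$ on $[0,\frac1{16}]$, and so
\end{itemize}
\begin{equation}\label{eq:square}
\int_0^e\big(g(e)-g(u)\big)\,du=-e^2\qquad\text{for }0\le e\le\tfrac1{16}.
\end{equation}

Let $\sigma\le\frac1{400}$. A \emph{pattern} is a pure regular profile with switch points $x_1<\dots<x_{2m+1}$ in $[-\frac18,\frac18]$, where $m\ge0$, all of whose gaps $x_{k+1}-x_k$ are short or long. A \emph{short} gap equals $\sigma(1-e_k)$ with $e_k\in[0,\frac1{16}]$. A \emph{long} gap is at least $2\sigma$, and for it we put $e_k=0$. The two unbounded intervals count as long, so $e_0=e_{2m+1}=0$. Let $X=[x_1-\sigma,x_{2m+1}+\sigma]$.

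Let $\Delta^0$ be the expected gain against a pattern under the flat prior and the uniform noise $\sigma Y$. With either common or private values,
\begin{equation}\label{eq:unif}
\Delta^0(x)=x+\frac1\sigma\int_{x-\sigma/2}^{x+\sigma/2}g(l(\theta))\,d\theta\qquad(x\in X).
\end{equation}
Here $l(\theta)$ is the fraction of $[\theta-\frac\sigma2,\theta+\frac\sigma2]$ on which $s=1$. The following lemma reduces the equilibrium conditions to indifference at the switch points.

\begin{lemma}\label{lem:verify}
Fix a pattern. Outside $X$ we have $(2s-1)\Delta^0\ge\frac12$. Let $\Delta$ be a Lipschitz function on $X$ that vanishes at every switch point and satisfies $|\Delta-\Delta^0|\le\frac1{40}$ and $\sigma|(\Delta-\Delta^0)'|\le\frac14$. Then $(2s-1)\Delta\ge0$ on $X$.
\end{lemma}

\begin{proof}
We use only that $(2l-1)h(l)\ge0$ and that $h=0$ on $[\frac14,\frac34]$. These properties survive reflecting the signals and exchanging the actions. So it suffices to treat an interval on which $s=1$. Let $x_k$ be its left end, and write $x=x_k+\sigma t$.

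Suppose that the interval is short, and let $t'=1-e_k-t$. By \eqref{eq:unif},
\[
\frac{d\Delta^0}{dt}=\sigma+g(\max\{t',e_{k+1}\})-g(\max\{t,e_{k-1}\}).
\]
We have $g\le-\frac12$ on $[0,\frac14]$ and $g\ge\frac38$ on $[\frac{11}{16},1]$. The slope is thus at least $\frac12$ for $t\le\frac14$, and at most $-\frac12$ for $t'\le\frac14$. So $\Delta\ge0$ on these two end pieces, and $\Delta\ge\frac1{16}$ at their inner endpoints. Between them the slope is $\sigma+2(t'-t)$, so $\Delta^0$ is concave. There $\Delta\ge\frac1{16}-\frac2{40}>0$.

Suppose that the interval is long. For $t\le\frac12$ the slope is $\sigma+g(1)-g(\max\{t,e_{k-1}\})\ge1$, so $\Delta\ge0$. Likewise, within $\sigma/2$ of a finite right end the slope is at most $\sigma-1$, and $\Delta\ge0$. An agent farther than $\sigma/2$ from the ends knows that $l\ge\frac12$, and her expectation of $2l-1$ is at least $\frac34$. Both her signal and the state are at least $-\frac18$. Thus $\Delta^0\ge\frac12$ there, which gives the remaining claims.
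\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Take $h=h_1$. Consider the patterns with $2m$ short gaps and $|x_1|\le\frac1{16}$. They are parametrized by $x_1$ and by
\[
P_j=e_{2j-1}^2,\quad Q_j=e_{2j}^2\qquad(j=1,\dots,m),
\]
which range over $[0,\frac1{256}]$. Put $Q_0=P_{m+1}=0$.

\emph{Step 1: gains at the switch points.} Under uniform noise, an agent at $x_k$ with $k$ odd believes that $l=\min\{\max\{u,e_{k-1}\},1-e_k\}$, where $u$ is uniform on $[0,1]$. For $k$ even, $e_{k-1}$ and $e_k$ trade places. By \eqref{eq:square} and the identity $g(1-l)=-g(l)$,
\begin{equation}\label{eq:switch}
\Delta^0(x_{2j-1})=x_{2j-1}+P_j-Q_{j-1},\qquad \Delta^0(x_{2j})=x_{2j}+P_j-Q_j .
\end{equation}

\emph{Step 2: perturbing the noise.} Let a superscript $\rho$ refer to the noise $\sigma(Y+\rho Z)$. As $\rho\to0$ its density converges in $L^1$. Hence $l^\rho\to l^0$ and $\Delta^\rho\to\Delta^0$ uniformly, both in the argument and over patterns. With common values,
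\[
\sigma(\Delta^\rho)'(x)=\E\big[W^\rho(x+\tfrac\sigma2-\sigma\rho Z)-W^\rho(x-\tfrac\sigma2-\sigma\rho Z)\big].
\]
With private values the same formula holds on $X$, with $g(l^\rho)$ in place of $W^\rho$ and with $\sigma$ added. All the $l^\rho$ are $(2/\sigma)$-Lipschitz. So the functions $W^\rho$ and $g(l^\rho)$ are uniformly bounded and uniformly equicontinuous, and they converge uniformly. The derivatives thus converge uniformly on $X$ as well. Fix $\rho\ge0$ so small that, for all our patterns, $|\Delta^\rho-\Delta^0|\le\sigma/100$ on $\R$ and $\sigma|(\Delta^\rho-\Delta^0)'|\le\frac14$ on $X$.

\emph{Step 3: indifference.} The numbers $\xi_k=\Delta^\rho(x_k)-\Delta^0(x_k)$ depend continuously on the parameters. Consider the map
\begin{align*}
x_1&\mapsto-P_1-\xi_1,\\
Q_j&\mapsto\sum_{i=1}^{j}\big(x_{2i}-x_{2i-1}+\xi_{2i}-\xi_{2i-1}\big),\\
P_j&\mapsto\sum_{i=j}^{m}\big(x_{2i+1}-x_{2i}+\xi_{2i+1}-\xi_{2i}\big).
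\end{align*}
Each summand lies in $[0,1.02\sigma]$, and $1.02\,m\sigma<\frac1{256}$. So the map sends the parameter box into itself, and by Brouwer's theorem it has a fixed point. By \eqref{eq:switch}, the three lines then say that
\[
\Delta^\rho(x_1)=0,\qquad\Delta^\rho(x_{2j})=\Delta^\rho(x_{2j-1}),\qquad\Delta^\rho(x_{2j+1})=\Delta^\rho(x_{2j}).
\]
Thus $\Delta^\rho$ vanishes at every switch point. By Lemma \ref{lem:verify} and Step 2, it has the required sign both on and outside $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prior}]
Take $h=h_0$, so that $\int_0^1g=-\frac1{64}$. Let $\varphi$ be the normal density with mean $0.016$ and variance $1/2000$. The posterior expected gain has the sign of
\[
\Delta(x)=\frac1{\sigma\varphi(x)}\int_{x-\sigma/2}^{x+\sigma/2}\varphi(\theta)\,v(l(\theta),\theta)\,d\theta .
\]
On $X$, both $|\Delta-\Delta^0|$ and $\sigma|(\Delta-\Delta^0)'|$ are $O(\sigma)$, uniformly over patterns. An agent to the left of $X$ knows that $l=0$ and $\theta\le\frac18$, so her gain is negative. Similarly, it is positive to the right of $X$. By Lemma \ref{lem:verify}, for small $\sigma$ a pattern is an equilibrium as soon as $\Delta$ vanishes at its switch points.

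For the threshold profile at $c\in[0,\frac18]$, the value $\Delta(c)$ is continuous in $c$ and equals $c-\frac1{64}+O(\sigma)$. It has a zero $c_\sigma$, which tends to $\frac1{64}$. This gives a threshold equilibrium.

Now let agents withdraw also on the interval with center $\mu$ and length $\sigma(1-e)$, where $(e,\mu)\in[0,\frac1{16}]\times[0.016,0.019]$. Note that
\[
\tfrac1{64}<0.016<0.019<\tfrac1{64}+\tfrac1{256}.
\]
For small $\sigma$ the interval lies more than $2\sigma$ above $c_\sigma$, so $\Delta(c_\sigma)$ is still zero. Let $H(l,\theta)=\varphi(\theta)(\theta+g(l))$. At the two ends of the interval, $\varphi\Delta$ equals
\[
A^\pm=\int_0^1H\big(\max\{u,e\},\ \mu\pm\sigma(u-\tfrac e2)\big)\,du .
\]
By \eqref{eq:square} and Taylor's formula, as $\sigma\to0$, uniformly in $(e,\mu)$,
\[
\frac{A^++A^-}{2\varphi(\mu)}\to\mu-\frac1{64}-e^2,\qquad
\frac{A^+-A^-}{2\sigma\varphi(\mu)}\to\frac{1-e}2+\frac{\varphi'(\mu)}{\varphi(\mu)}\,J,
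\]
where $J=\int_0^1\big(\mu+g(\max\{u,e\})\big)(u-\frac e2)\,du$. We have $\int_0^1(2u-1)(u-\frac e2)\,du=\frac16$. The function $g(\max\{u,e\})$ differs from $2u-1$ only on $[0,\frac18]$, and by at most $\frac14$. Therefore $J\ge\frac16-\frac1{256}>\frac18$.

The first limit is positive at $e=0$ and negative at $e=\frac1{16}$. The second is positive at $\mu=0.016$, where $\varphi'=0$. It is negative at $\mu=0.019$, where $\varphi'/\varphi=-6$. For small $\sigma$ the two continuous quotients have these same signs on the sides of the rectangle. By the Poincar\'e--Miranda theorem they have a common zero. There $A^+=A^-=0$, which gives an equilibrium with three switch points.
\end{proof}

\subsection{Proof for small populations}\label{app:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The symmetric equilibria are exactly the equilibria of the continuum game with the admissible gain
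\[
v(l,\theta)=\sum_{k=0}^{n-1}\binom{n-1}k l^k(1-l)^{n-1-k}\,\pi_k(\theta).
\]
By Theorem \ref{thm:main}, it suffices to check the insurance condition. Fix $\theta$ and drop it from the notation. Let $N$ be binomial with parameters $n$ and $l$. Then
\[
\frac{d}{dl}\Pr(N>k)=n\binom{n-1}kl^k(1-l)^{n-1-k},\qquad n\binom{n-1}k=(n-k)\binom nk .
\]
The first identity gives $n\int_l^1v=\sum_k\pi_k\Pr(N\le k)$. The second gives $n(1-l)v(l)=\sum_k(n-k)\pi_k\Pr(N=k)$. Hence
\[
n\Big((1-l)v(l)-\int_l^1v\Big)=\E\,\psi(N),\qquad\text{where }\ \psi(j)=\sum_{k=j}^{n-1}(\pi_j-\pi_k),\quad\psi(n)=0 .
\]
Let $S=\sum_k\pi_k=n\int_0^1v$. If $\pi_j\ge0$ then $\psi(j)\le0$. If $\pi_j<0$ then $\pi_k<0$ for all $k\le j$, and so
\[
\psi(j)+S=(n-j)\pi_j+\sum_{k<j}\pi_k<0 .
\]
Thus every $j$ has $\psi(j)\le0$ or $\psi(j)<-S$. If $S\ge0$, then $\psi\le0$ everywhere and \eqref{eq:a} holds. If $S<0$, then $\psi<-S$ everywhere and \eqref{eq:b} holds.
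\end{proof}

\end{document}
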